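\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{situation}[equation]{Situation}
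\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Nyg}{\mathrm{Nyg}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Dh}{\widehat{\mathcal{D}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\title{Frobenius height of prismatic cohomology for singular models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Li bounded the Frobenius height of the higher direct images of a prismatic $F$-crystal along a smooth proper morphism. We extend their theorem to proper syntomic morphisms with smooth generic fiber, over an arbitrary base. If $p^v$ kills the first cotangent cohomology sheaf of the morphism, and the coefficients have height in $[0,b]$ and are killed by $p^m$, then the cohomology has height $O((m+b)p^v)$. This order of growth is optimal in $m$, $b$ and $v$ simultaneously. For singular morphisms, neither the torsion hypothesis nor the smoothness of the generic fiber can be dropped.
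\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\subsection*{Background and main result}
Let $p$ be a prime, and let $K$ be a complete discretely valued extension of $\mathbb{Q}_p$ with perfect residue field. The Frobenius on the prismatic cohomology of a smooth formal scheme is invertible up to a controlled power of the Hodge--Tate ideal \cite[\S 15]{BS22}. Guo and Li proved a version with coefficients. Let $f\colon X\to Y$ be a smooth proper morphism of relative dimension $n$ between smooth formal $\cO_K$-schemes, and let $\cE$ be an $\mathcal{I}$-torsionfree coherent $F$-crystal on $X$ of height in $[a,b]$. By \cite[Theorem 1.1]{GL23}, the $\mathcal{I}$-torsionfree quotient of $R^if_{\Prism,*}\cE$ has height in
\[
[a+\max\{0,i-n\},\ b+\min\{i,n\}],
\]
and $R^if_{\Prism,*}\cE$ carries a Verschiebung of exponent $b+i$.

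The upper bound rests on the fact that $\wedge^j\LL_{X/Y}$ lies in degree zero and vanishes for $j>n$. Both properties fail once a fiber of $f$ is singular. In this paper we show that a height bound nevertheless holds for torsion coefficients, provided that the singularities stay in characteristic $p$, and we determine its order of growth.

We work with \emph{syntomic} morphisms, that is, flat local complete intersections. These include all flat morphisms of finite type between regular formal schemes. We measure the singularities by the sheaf
\[
\cT^1_{X/Y}\coloneqq \mathcal{E}xt^1(\LL_{X/Y},\cO_X).
\]
It vanishes exactly when $f$ is smooth. For formal schemes of finite type over $\cO_K$, it is killed by a power of $p$ exactly when the generic fiber of $f$ is smooth. For a hypersurface it is locally the quotient of $\cO_X$ by the Jacobian ideal.

To allow any base $Y$, we state the result over an arbitrary bounded prism $(A,I)$, with $\Ab=A/I$. For an $F$-crystal $\cE$ on $(X/A)_\Prism$ of height in $[a,b]$ (Definition \ref{def height}), put
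\[
H^i\coloneqq H^i\bigl(R\Gamma((X/A)_\Prism,\cE)\bigr),\qquad
H^{i,(1)}\coloneqq H^i\bigl(\varphi_A^*R\Gamma((X/A)_\Prism,\cE)\bigr).
\]
If $\varphi_A$ is finite flat, as it is for Breuil--Kisin prisms and perfect prisms, then $H^{i,(1)}=\varphi_A^*H^i$. The Frobenius is a map $\phi_i\colon H^{i,(1)}\to I^a\otimes H^i$. A \emph{Verschiebung of exponent $h$} is a map $\psi_i\colon I^h\otimes H^i\to H^{i,(1)}$ whose two compositions with $\phi_i$ are induced by $I^{h-a}\subset A$. Theorems \ref{Nygaard bounds} and \ref{singular Verschiebung} together give the following.

\begin{theorem}[Main Theorem]\label{main}
Let $(A,I)$ be a bounded prism. Let $X$ be a proper syntomic $p$-adic formal scheme over $\Ab$ with fibers of dimension at most $n$, such that $\Omega^1_{X/\Ab}$ is locally generated by $N\geq1$ elements. Let $\cE$ be an $F$-crystal on $(X/A)_\Prism$ of height in $[a,b]$, whose de Rham realization lies in degree zero. Let $i\geq 0$.
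\begin{enumerate}[(i)]
\item The image of $\phi_i$ is contained in the image of $I^{a+\max\{0,i-n\}}\otimes H^i$.
\item If $p^v$ kills $\cT^1_{X/\Ab}$ and $p^m$ kills $\cE$, where $v\geq0$ and $m\geq1$, then $H^i$ has a Verschiebung of exponent
\[
b+c\,(m+b-a)\,p^v,\qquad c=64p^3N(N+4).
\]
If moreover $A$ is noetherian and $\cE$ is perfect, then the $I^\infty$-torsion of $H^i$ is bounded and the $I$-torsionfree quotient $H^i_\tf$ is finitely generated.
\item If $X$ is smooth over $\Ab$, then $H^i$ has a Verschiebung of exponent $b+\min\{i,n\}$, with no torsion hypothesis on $\cE$.
\end{enumerate}
\end{theorem}

The condition on the de Rham realization holds for vector bundles, for their reductions modulo $p^m$ if $\Ab$ is $p$-torsionfree, and for all the coefficients of \cite[Theorem 1.1]{GL23}; see Example \ref{examples of coefficients}. So (i) and (iii) contain the bounds of Guo and Li. Part (ii) is the main point. In their language it reads as follows.

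\begin{corollary}[= Corollary \ref{direct image}]
Let $f\colon X\to Y$ be proper and syntomic, with $Y$ smooth over $\cO_K$ and $p^v\cT^1_{X/Y}=0$. Let $\cE$ be a perfect $F$-crystal on $X$ as above, killed by $p^m$. Then the $\mathcal I$-torsionfree quotient of $R^if_{\Prism,*}\cE$ is a coherent $F$-crystal on $Y$ of height in
\[
[a+\max\{0,i-n\},\ b+c(m+b-a)p^v].
\]
\end{corollary}

One might hope that the bound $b+\min\{i,n\}$ itself persists for singular fibers, or at least that the height stays finite for integral coefficients. Both fail in relative dimension zero, and the bound in (ii) is optimal up to the constant $c$.

\begin{theorem}[= Theorem \ref{lower bound} + Proposition \ref{necessity}]\label{intro optimal}
Let $A=\ZZ_p[\![q-1]\!]$ be the $q$-de Rham prism.
\begin{enumerate}[(i)]
\item For $v\geq1$ and $b\geq0$, there is an $F$-crystal in vector bundles $\cE_b$ of height in $[0,b]$ on $\bmu_{p^v}$, with $\cE_0=\cO_\Prism$, such that $H^0(\cE_b/p^m)$ is $I$-torsionfree of height at least $\frac13(m+b+1)p^v-1$ for all $m\geq 1$. For $m=1$ its height is exactly $(b+1)p^v-1$.
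\item The Frobenius on $R\Gamma((\bmu_p/A)_\Prism,\cO_\Prism)$ is not an isomorphism after inverting $I$.
\item For $X=\Spf(\Ab[y]/y^{p+1})$, the Frobenius on $H^1(\cO_\Prism/p)$ is not surjective after inverting $I$.
\end{enumerate}
\end{theorem}

Here $\bmu_{p^v}$ has $N=1$ and $\cT^1=\cO/p^v$.

For smooth morphisms there are several results besides \cite{GL23}. Li--Liu treat constant torsion coefficients \cite[\S 7]{LL20}, Guo--Reinecke prove the isogeny property with coefficients \cite[Theorem 8.1]{GR24}, and Ogus treats crystalline prisms \cite[\S 6.5]{Ogu22}. More recently, Guo has studied direct images along smooth proper morphisms between regular formal schemes \cite{Guo26}. In another direction, Bouis \cite{Bou23} extends the results of \cite[\S 15]{BS22} to $p$-Cartier smooth algebras, whose cotangent complex is still $p$-completely flat. We do not know of an earlier isogeny theorem for general syntomic models. Parts (i) and (iii) of Theorem \ref{main} use known ideas. They combine the Nygaard estimates of \cite{BS22,LL20,GL23} with Bhatt's observation, recorded in \cite[\S 8]{GR24}, that descendability transfers statements from the structure sheaf to coefficients.

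We now outline the proof of (ii), together with the contents of the paper. Section \ref{sec algebra} collects some lemmas on complexes that are killed by a power of $I$.

\subsection*{Constructions}
In Section \ref{sec crystals} we attach to every crystal $\cE$ the complex
\[
\cC(\cE)\coloneqq\Cone\bigl(\varphi_A^*R\Gamma(\cE)\longrightarrow R\Gamma(\varphi^*\cE)\bigr).
\]
The task is to kill $\cC(\cE)/p^m$ by a power of $I$. For singular $X$ the Nygaard filtration does not do this, since it leaves infinitely many nonzero graded pieces. In Section \ref{sec tubes} we use instead one explicit morphism, the inclusion of a small disc into the unit disc.

\begin{theorem}[= Theorem \ref{disc}]\label{intro disc}
Over $\Ainf$, let $L=\cO_{\mathbb{C}_p}\langle t\rangle\to L'=\cO_{\mathbb{C}_p}\langle y\rangle$ be given by $t\mapsto p^wy$, with $w\geq1$. Modulo $p$, the cone of the relative Frobenius of $\Prism_L\to\Prism_{L'}$ is killed by $I^{8(p^w-1)}$ as a $\Prism_L$-module.
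\end{theorem}

Locally $X$ is cut out by equations $f_1,\dots,f_r$ in a smooth formal scheme. By the K\"unneth formula, Theorem \ref{intro disc} controls the Frobenius of the tube $\{|f_l|\leq|p^w|\}$ around $X$. We show in Proposition \ref{retraction} that this tube retracts onto $X$ for $w=v+2$. Such retractions go back to Kiehl \cite{Kie67} and Elkik \cite{Elk73}. The usual form of Newton's method asks for $w>2v$. We obtain the radius needed for the optimal bound by integrating vector fields.

\subsection*{Properties}
The argument so far handles the structure sheaf on an affine piece. The resulting nullhomotopy is only $A$-linear, so it cannot be tensored with coefficients. In Section \ref{sec height} we get around this by a variant of Dwork's trick. An $F$-crystal is isogenous to its iterated Frobenius pullbacks. Modulo $p$ and a high power of $I$, such a pullback comes from a complex of $\cO_X$-modules. At this finite level a power of $I$ vanishes $\cO_X$-linearly, and Nakayama's lemma finishes the proof. The outcome, Theorem \ref{cone estimate}, needs neither properness nor any finiteness of $\cE$. Section \ref{sec examples} contains the computations behind Theorem \ref{intro optimal}.

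\subsection*{Byproducts and comments}

\begin{remark}[\'Etale cohomology]
Let $X$ be proper and syntomic over $\cO_K$ with smooth generic fiber, for example a regular proper flat model. The $I$-torsionfree quotient of its $i$-th Breuil--Kisin cohomology modulo $p^m$ is then a finitely generated module of height at most $cmp^v$. After extension of scalars to $W(\mathbf{C}^\flat)$, where $\mathbf C$ is a completed algebraic closure of $K$, it agrees with \'etale cohomology (Corollary \ref{etale}). No logarithmic structure or semistability assumption is involved.
\end{remark}

\begin{remark}[Nilpotence of $v_1$]
The exponent $(p^w-1)/(p-1)$ in our computation for the small disc is also the nilpotence degree of $v_1$ in the syntomic cohomology of $\ZZ/p^w$, found by Antieau--Krause--Nikolaus \cite[Theorem 1.8]{AKN24}. See \cite{BCM20,HLS24} for related results. We do not use these results, but they reflect the same principle: modulo $p$, prismatic cohomology turns $p^w$-torsion into $I^{O(p^w)}$-torsion.
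\end{remark}

\begin{remark}[What remains open]
We do not determine the best constant $c$. Ours is quadratic in $N$, while the examples force only linear growth (Remark \ref{products}). We also show only by example that the generic fiber has to be smooth. We do not prove that every affine syntomic formal scheme with singular generic fiber has infinite height modulo $p$.
\end{remark}

\subsection*{Notation and conventions}
All prisms are bounded. We write $\Dh(-)$ for the $\infty$-category of derived $(p,I)$-complete modules. Tensor products, cotangent complexes and prismatic envelopes are derived and completed unless we say otherwise. For a complex $M$, the symbol $M/x$ denotes the cone of $x$. We say that $x$ \emph{kills} an object of a stable $\infty$-category if multiplication by $x$ is nullhomotopic on it. A module is \emph{topologically free} if it is the $(p,I)$-completion of a free module. The Frobenius of a $\delta$-ring is $\varphi$, and linearized Frobenius maps of crystals are written $\phi$.

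\addtocontents{toc}{\protect\setcounter{tocdepth}{2}}

\section{Homological algebra up to bounded torsion}\label{sec algebra}

In this section $(A,I)$ is a prism. We record how annihilation by a power of $I$ behaves under extensions, completion and descent.

\begin{lemma}\label{extensions}
Let $\mathcal D$ be a stable $\infty$-category which is linear over a commutative ring $\Lambda$, and let $x,y\in\Lambda$.
\begin{enumerate}[(i)]
\item Let $M'\to M\to M''$ be a fiber sequence. If $x$ kills $M'$ and $y$ kills $M''$, then $xy$ kills $M$.
\item Suppose that $\mathcal D$ has a $t$-structure and that $M$ lies in $\ell$ consecutive degrees. If $x$ kills every cohomology object of $M$, then $x^\ell$ kills $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the endomorphism $y$ of $M$ factors through $M'$. Part (ii) follows by applying (i) to the Postnikov filtration.
\end{proof}

\begin{lemma}\label{Nakayama}
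Let $M\in\Dh(A)$. Let $J\to A$ be a map from an invertible module, with $J\cdot H^i(M)\subset I^{h+1}H^i(M)$. If $I^h$ kills $H^i(M/J)$, then it kills $H^i(M)$.
\end{lemma}

\begin{proof}
Put $H=H^i(M)$. Since $H/JH$ injects into $H^i(M/J)$, we have $I^hH\subset JH\subset I\cdot I^hH$. The module $I^hH$ is the image of $I^h\otimes H\to H$, so it is derived complete. It vanishes by the derived Nakayama lemma.
\end{proof}

\begin{lemma}\label{descent}
Let $A\to A'$ be a $(p,I)$-completely faithfully flat map of prisms, and let $M\in\Dh(A)$. If $I^h$ kills all cohomology groups of $(M\otimes_AA')/p^m$, then $I^{2h}$ kills all cohomology groups of $M/p^m$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the animated ring $(A/I^{2h+1})\otimes_\ZZ\ZZ/p^m$. The map $\Lambda\to\Lambda\otimes_AA'$ is faithfully flat. Hence $H^*(M\otimes_A\Lambda)$ injects into $H^*(M\otimes_A\Lambda\otimes_AA')$. The latter is killed by $I^{2h}$, by the long exact sequence for reduction modulo $I^{2h+1}$. Apply Lemma \ref{Nakayama} to $M/p^m$ and $J=I^{2h+1}$.
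\end{proof}

\begin{lemma}\label{modules}
\begin{enumerate}[(i)]
\item Let $\theta\colon H\to H'$ be a map of $A$-modules whose kernel and cokernel are killed by $I^h$. Then there is a map $I^{2h}\otimes H'\to H$ whose two compositions with $\theta$ are induced by $I^{2h}\subset A$.
\item Let $A$ be noetherian, and let $H$ be a derived complete $A$-module such that $I^hH/I^{h+1}H$ is finitely generated. Then $H[I^\infty]$ is killed by a power of $I$, and $H_\tf=H/H[I^\infty]$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), compose the multiplication maps $I^h\otimes H'\to\mathrm{Im}(\theta)$ and $I^h\otimes(H/\ker\theta)\to H$. In (ii), the derived complete module $I^hH$ is finitely generated by the derived Nakayama lemma. So its torsion submodule, which contains $I^h\cdot H[I^\infty]$, is killed by a power of $I$. Moreover $I^h\otimes H_\tf\cong I^hH_\tf$ is a quotient of $I^hH$.
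\end{proof}

\section{Prismatic crystals on syntomic formal schemes}\label{sec crystals}

In this section we describe crystals as modules over prismatic cohomology, and we use this to put a Nygaard filtration on their cohomology. We keep the following setting.

\begin{situation}\label{situation}
Let $(A,I)$ be a prism. Let $X$ be a quasi-compact separated $p$-adic formal scheme over $\Ab$ which is syntomic, meaning that its reduction modulo $p^k$ is syntomic over $\Ab/p^k$ for every $k$. Let $N\geq1$ be such that $\Omega^1_{X/\Ab}$ is locally generated by $N$ elements.
\end{situation}

\subsection{Charts}

\begin{definition}
An affine open $\Spf(R)\subset X$ is a \emph{chart} if $R\simeq\Kos(S;f_1,\dots,f_r)$, where $S$ is $p$-completely \'etale over $\Ab\langle x_1,\dots,x_N\rangle$, the $f_l$ lie in $S$, and $r\leq N$.
\end{definition}

On a chart, $\LL_{R/\Ab}$ is the complex $R^r\to R^N$ given by the Jacobian matrix, and $\cT^1$ is the cokernel of the transposed map $R^N\to R^r$. In particular, $\cT^1$ commutes with base change in $A$.

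\begin{lemma}\label{charts exist}
The charts cover $X$, and every affine open subset of a chart is a chart.
\end{lemma}

\begin{proof}
Near any point, $\Omega^1$ is generated by the differentials of $N$ functions. Modulo $p$, these define an unramified map to $\mathbb{A}^N$. Locally on the source, this map is a closed immersion into an \'etale $\mathbb{A}^N$-scheme \cite[Tag 0395]{Stacks}. Lifting the latter gives a surjection $S\to R$ with $S$ as in the definition. As $R$ is syntomic, after shrinking, the kernel of $S/pS\to R/pR$ is generated by a Koszul-regular sequence of length $r\leq N$. Lift it to elements $f_l$ of the kernel of $S\to R$. Then $\Kos(S;f)\to R$ becomes an isomorphism after derived base change to $\Ab/p\Ab$, so it is an isomorphism. The second assertion holds because \'etale algebras lift along surjections \cite[Tag 04D1]{Stacks}.
\end{proof}

We fix a finite cover of $X$ by charts. The intersections of its members form a finite diagram of charts $U_J=\Spf(R_J)$, and cohomology on $X$ is a finite limit over $J$.

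\subsection{Crystals as modules}
We write $\Prism_R=\Prism_{R/A}$ for derived prismatic cohomology, and put $\overline\Prism_R=\Prism_R/I$ and $\Prism_R^{(1)}=\varphi_A^*\Prism_R$. The Frobenius of $\Prism_R$ factors as a $\varphi_A$-semilinear map $\iota\colon\Prism_R\to\Prism_R^{(1)}$, followed by the $A$-linear relative Frobenius $\Prism_R^{(1)}\to\Prism_R$.

\begin{fact}[{\cite[\S 7, \S 15]{BS22}, \cite[\S 4.1, \S 5.1]{BL22}, \cite[Lemma 7.8]{LL20}}]\label{facts}
\leavevmode
\begin{enumerate}[(i)]
\item The $\mathbb{E}_\infty$-algebra $\Prism_R$ commutes with base change in $A$ and with derived pushouts in $R$.
\item The $R$-algebra $\overline\Prism_R$ has an exhaustive increasing filtration $\Fil^\conj_j$, for $j\geq0$, with graded pieces $\wedge^j\LL_{R/\Ab}\{-j\}[-j]$. Here $\{j\}$ is the twist by $I^j/I^{j+1}$.
\item The relative Frobenius refines to a map of filtered algebras $\Fil^\bullet_\Nyg\Prism_R^{(1)}\to I^\bullet\otimes\Prism_R$. It identifies $\Gr^j_\Nyg$ with $\Fil_j^\conj\overline\Prism_R\{j\}$. In particular $\Gr^0_\Nyg=R$.
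\item If $R$ is $p$-completely smooth of relative dimension at most $n$, then $\Fil^j_\Nyg\Prism_R^{(1)}\to I^j\otimes\Prism_R$ is an isomorphism for $j\geq n$.
\end{enumerate}
\end{fact}

A \emph{crystal} on $(X/A)_\Prism$ is an object of $\lim_B\Dh(B)$, where $B$ runs through the prisms of the site. It is \emph{perfect} if all its values are perfect complexes. We write $\cE(U)=R\Gamma((U/A)_\Prism,\cE)$ for $U\subset X$ open, and $R\Gamma(\cE)=\cE(X)$. The next statement is a standard consequence of descendability.

\begin{proposition}\label{affineness}
For an affine open $U=\Spf(R)\subset X$, the functor $\cE\mapsto\cE(U)$ is an equivalence from crystals on $(U/A)_\Prism$ to $\Dh(\Prism_R)$. Its inverse sends $M$ to the crystal $B\mapsto M\otimes_{\Prism_R}B$.
\end{proposition}

\begin{proof}
The assertion is local on $\Spf(A)$, so we may assume that $I$ is principal. Choose a surjection $\Ab\langle \underline z\rangle\to R$ with finitely many variables. Put $R^0=R\otimes_{\Ab\langle \underline z\rangle}\Ab\langle\underline z^{1/p^\infty}\rangle$, and let $R^\bullet$ be the \v{C}ech nerve of $R\to R^0$. These algebras are large quasi-syntomic over $\Ab$. By \cite[Proposition 7.11, Theorem 15.2]{BS22}, $\Prism_{R^\bullet}$ is the \v{C}ech nerve of a prism that covers the final object of the topos. So by flat descent the category of crystals is $\lim\Dh(\Prism_{R^\bullet})$.

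By Fact \ref{facts}(i), $\Prism_{R^\bullet}$ is also the \v{C}ech nerve of $\Prism_R\to\Prism_{R^0}$, and this map is a base change of $\Prism_{\Ab\langle\underline z\rangle}\to\Prism_{\Ab\langle\underline z^{1/p^\infty}\rangle}$. The latter is descendable. This is \cite[Lemma 8.6]{BS22} when $A$ is perfect. In general it follows from \cite[Proposition 4.35]{GL23}, which is the same statement for the Rees algebras of the Nygaard filtrations, by the localization in \cite[Remark 4.7]{GL23}. Hence the limit is $\Dh(\Prism_R)$ by \cite[Proposition 3.22]{Mat16}.
\end{proof}

Under this equivalence, pullback of crystals is extension of scalars. In particular $R\Gamma(\cE)$ commutes with base change in $A$. Likewise, the crystal $\varphi^*\cE\colon B\mapsto\varphi_B^*\cE(B)$ corresponds to $\cE(U)\otimes_{\Prism_R,\varphi}\Prism_R$.

\subsection{The Nygaard filtration and \texorpdfstring{$F$}{F}-crystals}

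\begin{construction}\label{Nygaard construction}
Let $\cE$ be a crystal. For an affine open $U=\Spf(R)$, put
\[
\Fil^j\cE^{(1)}(U)\coloneqq\cE(U)\otimes_{\Prism_R,\iota}\Fil^j_\Nyg\Prism_R^{(1)},\qquad
\cE_\dR(U)\coloneqq\cE(U)\otimes_{\Prism_R,\iota}\Gr^0_\Nyg\Prism^{(1)}_R.
\]
The $R$-complexes $\cE_\dR(U)$ form a $p$-complete quasi-coherent complex $\cE_\dR$ on $X$, the \emph{de Rham realization} of $\cE$. By Fact \ref{facts}(iii), functorially in $U$,
\begin{equation}\label{graded formula}
\Gr^j\cE^{(1)}(U)\simeq\cE_\dR(U)\otimes_R\Fil_j^\conj\overline\Prism_R\{j\},\qquad
(\varphi^*\cE)(U)/I\simeq\cE_\dR(U)\otimes_R\overline\Prism_R.
\end{equation}
Let $\Fil^j(\cE)=\lim_J\Fil^j\cE^{(1)}(U_J)$, so that $\Fil^0(\cE)=\varphi_A^*R\Gamma(\cE)$. The relative Frobenius gives a map of filtered modules over $I^\bullet$,
\[
\theta_j\colon\Fil^j(\cE)\longrightarrow I^j\otimes R\Gamma(\varphi^*\cE)\qquad(j\geq0).
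\]
We put $\cC(\cE)=\Cone(\theta_0)$. If $\cC_R$ denotes the $\Prism^{(1)}_R$-module $\Cone(\Prism_R^{(1)}\to\Prism_R)$, then
\begin{equation}\label{cone formula}
\cC(\cE)\simeq\lim_J\ \cE(U_J)\otimes_{\Prism_{R_J},\iota}\cC_{R_J}.
\end{equation}
The functor $\cC$ is $\varphi_A$-semilinear and commutes with base change in $A$.
\end{construction}

By \eqref{graded formula}, we have $(\varphi^*\cE)(B)/I\simeq\cE_\dR(U)\otimes_R B/I$ for every prism $B$ over $U$. For $B=\Prism_{R^0}$ as above, $B/I$ is $p$-completely faithfully flat over $R$. Thus $\cE_\dR$ is perfect, or a vector bundle, whenever $\cE$ is.

\begin{definition}\label{def height}
Let $a\leq b$ be integers. An \emph{$F$-crystal of height in $[a,b]$} is a crystal $\cE$ with a map $\phi_\cE\colon\varphi^*\cE\to I^a\otimes\cE$ that has the following property: there is a map $\psi_\cE\colon I^b\otimes\cE\to\varphi^*\cE$ whose two compositions with $\phi_\cE$ are homotopic to the maps induced by $I^{b-a}\subset A$. We use the same definition on the absolute prismatic site.
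\end{definition}

The Frobenius $\phi_i$ of the introduction is the map on $H^i$ induced by $\phi_\cE\circ\theta_0$.

\begin{example}\label{examples of coefficients}
If $\cE$ is an $F$-crystal in vector bundles with $I^b\cE\subset\mathrm{Im}(\phi_\cE)\subset I^a\cE$, then it has height in $[a,b]$, and $\cE_\dR$ lies in degree zero. The same holds for $\cE/p^m$ if $\Ab$ is $p$-torsionfree.

Now let $f\colon X\to Y$ and $\cE$ be as in \cite[Theorem 1.1]{GL23}, and let $A$ be a Breuil--Kisin prism of $Y$. The linearized Frobenius of $\cE$ is injective, so the same two inclusions provide $\phi_\cE$ and $\psi_\cE$, and $\varphi^*\cE/\mathcal I$ is a coherent crystal. Its value on $\Prism_{R^0}$ lies in degree zero by \cite[Proposition 3.11]{GL23}. By faithful flatness, so does $\cE_\dR$.
\end{example}

\section{Tubes and their prismatic cohomology}\label{sec tubes}

In this section we bound $\cC_R/p$ for a chart $\Spf(R)$.

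\begin{notation}\label{q notation}
In $\ZZ_p[\![q-1]\!]$, with $\varphi(q)=q^p$, put
\[
\mu=q-1,\qquad Q=q^p,\qquad \beta_j=(Q^j-1)/\mu\quad(j\geq0),\qquad d=\beta_1.
\]
So $(\ZZ_p[\![q-1]\!],(d))$ is the $q$-de Rham prism, and $\varphi(\mu)=d\mu$. Let $\Ainf=W(\cO_{\mathbb{C}_p}^\flat)$ be the perfect prism with reduction $\cO_{\mathbb{C}_p}$. We view it as a prism over the $q$-de Rham prism via $q\mapsto[(\zeta_p,\zeta_{p^2},\dots)]$.
\end{notation}

\subsection{The affine line}
Let $A$ be one of these two prisms. For a variable $t$, let $B_t=A\langle t\rangle$ with $\varphi(t)=t^p$. It is a covering object of $(\mathbb{A}^1/A)_\Prism$. The coproduct of two copies $B_t$ and $B_y$ is $D_1=A\langle t,y\rangle\{(t-y)/d\}$.

\begin{fact}[Gros--Le Stum--Quir\'os {\cite[\S 1, \S 5]{GLQ22}}]\label{basis}
The $B_y$-module $D_1$ is topologically free on the elements
\[
e_k(t,y)=\frac{(t-y)(t-Qy)\cdots(t-Q^{k-1}y)}{\beta_1\beta_2\cdots\beta_k},\qquad k\geq0.
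\]
\end{fact}

These are the twisted divided powers of level $-1$, denoted by $\omega^{\{k\}}$ in loc.~cit.

Let $g\in A$ be nonzero with $\varphi(g)=g^p$. Base change along $y\mapsto gy$ gives the prism $D_g=A\langle t,y\rangle\{(t-gy)/d\}$. It is topologically free over $A$ on the elements $y^je_k$, where $e_k=e_k(t,gy)$. Let $\rho\colon D_g\to B_y$ be the map with $t\mapsto gy$. Its kernel $D_g^+$ is topologically spanned by the $y^je_k$ with $k\geq1$.

Let $\sigma$ be the automorphism of $D_g$ that fixes $B_t$ and sends $y$ to $Q^{-1}y$. The product formula gives $\sigma(e_k)=e_k+Q^{-1}\mu gy\,e_{k-1}$, with $e_{-1}=0$. So $\nabla\coloneqq(\mu y)^{-1}(1-\sigma)$ is a well-defined $B_t$-linear operator on $D_g$, and
\begin{equation}\label{nabla}
\nabla(y^je_k)=Q^{-j}\beta_j\,y^{j-1}e_k-Q^{-j-1}g\,y^je_{k-1}.
\end{equation}
In each total degree, $\nabla\colon D_g^+\to D_g$ is given by a square bidiagonal matrix whose diagonal entries are unit multiples of $g$. The inverse matrix over $A[1/g]$ is
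\begin{equation}\label{inverse}
\nabla^{-1}(y^je_k)=\sum_{l=0}^{j}(\text{unit})\cdot\frac{\beta_j\beta_{j-1}\cdots\beta_{j-l+1}}{g^{l+1}}\ y^{j-l}e_{k+l+1}.
\end{equation}

The case $g=1$ gives a known form of the $q$-Poincar\'e lemma; compare \cite{Tsu24,Liu25}.

\begin{proposition}\label{Poincare}
Let $\cB$ be the crystal on $(\mathbb{A}^1/A)_\Prism$ which sends $B$ to the coproduct of $B$ and $B_y$. There is a fiber sequence of crystals
\[
\cO_\Prism\longrightarrow\cB\xrightarrow{\ \nabla\ }\cB,\qquad \mu y\nabla=1-\sigma.
\]
Its global sections form a fiber sequence $\Prism_{\mathbb{A}^1}\to B_y\to B_y$ of $\Prism_{\mathbb{A}^1}$-modules, and $B\otimes_{\Prism_{\mathbb{A}^1}}B_y\simeq\cB(B)$ for every $B$.
\end{proposition}

\begin{proof}
By \cite[Proposition 3.13]{BS22}, the coproducts exist and form a crystal. The automorphism $\sigma$ of $B_y$ is trivial modulo $d$, so it acts on $\cB$. Let $B^\bullet$ be the \v{C}ech nerve of $B_t$. Then $\cB(B^\bullet)$ is the \v{C}ech nerve of $B_y\to D_1$. Hence $R\Gamma(\cB)=B_y$, and $\mu y$ is a nonzerodivisor on every $\cB(B^k)$. It follows that the operator $\nabla$ on $\cB(B_t)=D_1$ respects the descent datum, so it defines an endomorphism of $\cB$.

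We can check exactness on $B_t$. We have $D_1=B_t\oplus D_1^+$. The operator $\nabla$ vanishes on $B_t$, and it maps $D_1^+$ bijectively onto $D_1$ by \eqref{inverse}. The last assertion follows from Proposition \ref{affineness}.
\end{proof}

\subsection{The small disc}
Now let $A=\Ainf$ and $w\geq1$. Let $L=\Ab\langle t\rangle\to L'=\Ab\langle y\rangle$ be given by $t\mapsto p^wy$. It lifts to the map of prisms $B_t\to B_y$ with $t\mapsto gy$, where $g=[p^\flat]^w$. So we have a Frobenius-equivariant map
\[
\mathrm{ev}\colon M\coloneqq\Prism_{L'}\otimes_{\Prism_L}B_t\longrightarrow B_y.
\]
Let $\alpha\colon\Prism_{L'}\otimes_{\Prism_L,\varphi}\Prism_L\to\Prism_{L'}$ be the relative Frobenius.

\begin{theorem}\label{disc}
\begin{enumerate}[(i)]
\item The $B_t$-complex $\Cone(\mathrm{ev})/p$ lies in a single degree and is killed by $d^{(p^w-1)/(p-1)}$.
\item The $\Prism_L$-module $\Cone(\alpha)/p$ is killed by $d^{8(p^w-1)}$.
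\end{enumerate}
\end{theorem}

\begin{proof}
Put $h=(p^w-1)/(p-1)$.

(i) By Proposition \ref{Poincare} for $L'$, the complex $M$ is the fiber of $\nabla\otimes1$ on $B_y\otimes_{\Prism_L}B_t$. By the same proposition for $L$, this tensor product is $D_g$. The operator $\nabla\otimes1$ satisfies $\mu y(\nabla\otimes1)=1-\sigma$, so it is given by \eqref{nabla}. The map $\mathrm{ev}$ is induced by $\rho$. Hence the fiber of $\mathrm{ev}$ is the two-term complex $\nabla\colon D_g^+\to D_g$.

Let $\nu$ be the valuation on $\Ainf/p=\cO_{\mathbb{C}_p}^\flat$ with $\nu(d)=1$. Then $\nu(g)=w$ and $\nu(\mu)=1/(p-1)$. For $j\geq1$ we get
\[
\nu(\beta_j)=\frac{p^{1+v_p(j)}-1}{p-1}=\sum_{s\geq0,\ p^s\mid j}p^s.
\]
Among $l$ consecutive integers, at least $\lfloor l/p^s\rfloor$ are divisible by $p^s$. Therefore
\[
\nu(\beta_j\cdots\beta_{j-l+1})\geq\sum_{s=0}^{w-1}p^s\lfloor l/p^s\rfloor\geq\sum_{s=0}^{w-1}(l+1-p^s)=w(l+1)-h.
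\]
So modulo $p$, every coefficient in \eqref{inverse} has valuation at least $-h$. Thus $d^h\nabla^{-1}$ extends to a map $D_g/p\to D_g^+/p$ of the completed modules, and both of its compositions with $\nabla$ are $d^h$. It follows that $\nabla\colon D_g^+/p\to D_g/p$ is injective, with cokernel killed by $d^h$.

(ii) The base change $\alpha\otimes_{\Prism_L}B_t$ is the top arrow in the commutative square of $B_t$-complexes
\[
\begin{tikzcd}
\varphi_{B_t}^*M\arrow[r]\arrow[d,"\varphi^*\mathrm{ev}"']&M\arrow[d,"\mathrm{ev}"]\\
\varphi_{B_t}^*B_y\arrow[r]&B_y.
\end{tikzcd}
\]
The Frobenius of $B_t$ is finite free. So by (i), modulo $p$ the cones of the left and right arrows are killed by $d^{ph}$ and $d^h$. The module $\varphi_{B_t}^*B_y$ is topologically free over $A$ on the elements $y^k\otimes t^j$ with $k\geq0$ and $0\leq j<p$, and the bottom arrow sends these to $g^jy^{pk+j}$. Modulo $p$ this arrow is therefore injective, with cokernel killed by $d^{(p-1)w}$. Now
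\[
(p+1)h+(p-1)w\leq3(p^w-1)+(p^w-1).
\]
By Lemma \ref{extensions}, $d^{4(p^w-1)}$ kills the $B_t$-complex $(\Cone(\alpha)/p)\otimes_{\Prism_L}B_t$. By Proposition \ref{Poincare}, $\Cone(\alpha)/p$ is the fiber of a $\Prism_L$-linear endomorphism of this complex. A second application of Lemma \ref{extensions} finishes the proof.
\end{proof}

\subsection{Retraction of a tube}
We return to Situation \ref{situation}. Let $R=\Kos(S;f_1,\dots,f_r)$ be a chart. For $w\geq1$, define the \emph{tube}
\[
R_w\coloneqq\Kos\bigl(S\langle y_1,\dots,y_r\rangle;\ f_1-p^wy_1,\dots,f_r-p^wy_r\bigr).
\]
Its derived base change to $\Ab/p\Ab$ is $(R/pR)[y_1,\dots,y_r]$. So $R_w$ is $p$-completely flat over $\Ab$, and hence it is an ordinary $p$-adically complete ring \cite[Lemma 4.7]{BMS19}. Setting $y_l=0$ gives a map $R_w\to R$.

\begin{proposition}\label{retraction}
If $p^v$ kills $\cT^1_{R/\Ab}$, then the map of $\Ab$-algebras $R_{v+2}\to R$ has a section.
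\end{proposition}

\begin{proof}
By hypothesis, there are $\Ab$-linear derivations $\xi_1,\dots,\xi_r$ of $S$ with $\xi_k(f_l)\equiv p^v\delta_{kl}$ modulo $(f_1,\dots,f_r)$. Take variables $Z_1,\dots,Z_r$, and let $\xi=\sum_k Z_k\xi_k$, viewed as a derivation of $S[Z]$ that kills the $Z_k$. Write $f$, $y$ and $Z$ as column vectors. Then $\xi(f)=p^vZ+M_1f$ for a matrix $M_1$ of linear forms in $Z$. By induction,
\[
\xi^k(f)=p^vG_k+M_kf\qquad(k\geq1),
\]
where $G_1=Z$, and the entries of the vector $G_k$ and the matrix $M_k$ are homogeneous of degree $k$ in $Z$.

The numbers $p^{2k}/k!$ lie in $\ZZ_p$ and tend to zero. So $\exp(p^2\xi)$ is a homomorphism of $\Ab$-algebras $S\to S\langle Z\rangle$. In $R_{v+2}\langle Z\rangle$ we have $f=p^{v+2}y$, and hence
\[
\exp(p^2\xi)(f)=p^{v+2}\Bigl(y+Z+p^2M_1y+\sum_{k\geq2}\frac{p^{2k-2}}{k!}(G_k+p^2M_ky)\Bigr).
\]
For $k\geq2$, the number $p^{2k-2}/k!$ is divisible by $p^{k-1}$. So the bracket has the form $y+Z+pG(Z)$, where $G\in R_{v+2}\langle Z\rangle^r$ and $G(0)=0$.

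The self-map $z\mapsto-y-pG(z)$ of $R_{v+2}^r$ is a $p$-adic contraction. Let $z$ be its fixed point. Substituting $Z=z$ in $\exp(p^2\xi)$ gives a map $S\to R_{v+2}$ that kills $f$, hence a map $R\to R_{v+2}$. The image of $z$ in $R^r$ is the unique fixed point of $z\mapsto-pG(z)$, which is $0$. So the composite $R\to R_{v+2}\to R$ is the identity.
\end{proof}

\begin{corollary}\label{local estimate}
Assume that $A$ is a prism over $\Ainf$, and that $p^v$ kills $\cT^1_{R/\Ab}$ for a chart $\Spf(R)$. Then $d^{8Np^{v+2}}$ kills the $A$-complex $\cC_R/p$.
\end{corollary}

\begin{proof}
Let $w=v+2$. By Proposition \ref{retraction}, $\cC_R$ is a retract of $\cC_{R_w}$, so it suffices to treat the latter. The relative Frobenius of $R_w$ factors as
\[
\Prism_{R_w}^{(1)}\longrightarrow\Prism_{R_w}^{(1)}\otimes_{\Prism_S^{(1)}}\Prism_S=\Prism_{R_w}\otimes_{\Prism_S,\varphi}\Prism_S\longrightarrow\Prism_{R_w}.
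\]

The cone of the first map is a base change of $\cC_S$. By Fact \ref{facts}(iii) and (iv), the $\Prism_S^{(1)}$-module $\cC_S$ has a filtration with $N$ graded pieces, each of which is a module over $\Gr^0_\Nyg=S$. So it is killed by $d^N$.

The ring $R_w$ is the derived tensor product over $S$ of the $r$ algebras $S\otimes_LL'$, formed using the maps $t\mapsto f_l$. By Fact \ref{facts}(i), the second map is therefore the tensor product over $\Prism_S$ of $r$ base changes of $\alpha$. Its cone has a filtration with $r$ graded pieces, each obtained from $\Cone(\alpha)$ by a tensor product over $\Prism_L$. By Theorem \ref{disc}, this cone is killed modulo $p$ by $d^{8r(p^w-1)}$. We conclude since $N+8r(p^w-1)\leq8Np^w$.
\end{proof}

\section{Height of the cohomology of a syntomic morphism}\label{sec height}

In this section we prove Theorem \ref{main} and its corollaries. We are in Situation \ref{situation}, and $\cE$ is an $F$-crystal of height in $[a,b]$. We begin with the two estimates that the Nygaard filtration gives directly, following the pattern of \cite[\S 5]{GL23}.

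\begin{theorem}\label{Nygaard bounds}
Assume that the fibers of $X$ have dimension at most $n$, and let $i\geq0$.
\begin{enumerate}[(i)]
\item If $X$ is proper and $\cE_\dR$ lies in degrees $\leq0$, then the image of $\phi_i$ is contained in the image of $I^{a+\max\{0,i-n\}}\otimes H^i$.
\item If $X$ is smooth and $\cE_\dR$ lies in degrees $\geq0$, then $H^i$ has a Verschiebung of exponent $b+\min\{i,n\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Quasi-coherent sheaves on the reduction of $X$ modulo $p$ have no cohomology above degree $n$ \cite[Tag 0E7D]{Stacks}. By the derived Nakayama lemma, $R\Gamma(X,\cE_\dR\otimes\wedge^s\LL_{X/\Ab})$ lies in degrees $\leq n$ for all $s$. By \eqref{graded formula} and Fact \ref{facts}(ii), the graded piece $\Gr^l(\cE)$ then lies in degrees $\leq n+l$. So $H^i(\Fil^j(\cE))\to H^{i,(1)}$ is surjective for $j=\max\{0,i-n\}$. The restriction of $\theta_0$ to $\Fil^j(\cE)$ factors through $I^j\otimes R\Gamma(\varphi^*\cE)$, which gives the claim.

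(ii) Let $\cC^j=\Cone(\theta_j)$. It vanishes for $j\geq n$ by Fact \ref{facts}(iv). By \eqref{graded formula}, the cone of $\cC^{j+1}\to\cC^j$ has a finite filtration whose graded pieces are twists of $R\Gamma(X,\cE_\dR\otimes\Omega^l_{X/\Ab})[-l]$ with $j<l\leq n$. By descending induction, $\cC^j$ lies in degrees $\geq j+1$. Hence $H^i(\theta_j)$ is an isomorphism for $j=\min\{i,n\}$. Define
\[
\theta'\colon I^j\otimes H^i(R\Gamma(\varphi^*\cE))\xrightarrow{\ \theta_j^{-1}\ }H^i(\Fil^j(\cE))\longrightarrow H^{i,(1)}.
\]
Then $\theta_0\circ\theta'$ is induced by $I^j\subset A$. The same holds for $\theta'\circ(1\otimes\theta_0)$, because $1\otimes\theta_0$ is the composite of $I^j\otimes\Fil^0(\cE)\to\Fil^j(\cE)$ with $\theta_j$. We take $\psi_i=\theta'\circ(1\otimes\psi_\cE)$.
\end{proof}

The next theorem is the heart of the paper.

\begin{theorem}\label{cone estimate}
Assume that $p^v$ kills $\cT^1_{X/\Ab}$. Then for every $m\geq1$, all cohomology groups of $\cC(\cE)/p^m$ are killed by $I^{h}$, where
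\[
h=32N(N+4)(m+b-a)p^{v+3}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to prisms over $\Ainf$.}
The map $\Ab\to\Ab\otimes_{\ZZ_p}\cO_{\mathbb{C}_p}$ is a quasi-syntomic cover. By \cite[Proposition 7.11]{BS22}, there is a completely faithfully flat map of prisms $A\to A'$ such that $A'/I$ is an $\cO_{\mathbb{C}_p}$-algebra. By \cite[Lemma 4.8]{BS22}, $A'$ is a prism over $\Ainf$. By Lemma \ref{descent}, it suffices to prove the theorem over $A'$ with $h/2$ in place of $h$. So assume that $A$ lies over $\Ainf$, and trivialize $I$ by $d$. Put
\[
h_0=8Np^{v+2},\qquad h_1=(N+4)h_0.
\]
Let $k\geq1$ be the integer with $h_1<p^k\leq ph_1$, and put $\mathcal F=(\varphi^k)^*\cE$.

\emph{Step 2: $d^{h_1}$ kills the cohomology of $\cC(\mathcal F)/p$.}
For a chart $U=\Spf(R)$, consider the ring map $\gamma=\iota\circ\varphi^{k-1}\colon\Prism_R\to\Prism_R^{(1)}$. It sends $d$ to $\varphi^k(d)$. Put
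\[
\mathcal G(U)\coloneqq\bigl(\overline\Prism_R\otimes_{\Prism_R,\gamma}\cC_R\bigr)/p\ \simeq\ \cC_R\otimes_A\Kos(A;p,\varphi^k(d)).
\]
This is a module over the polynomial ring $R[x]$, functorially in $U$. Here $R$ acts through $\overline\Prism_R$, and $x$ acts as $d$ on $\cC_R$. We have
\[
\mathcal F(U)\otimes_{\Prism_R,\iota}\cC_R\simeq(\varphi^*\cE)(U)\otimes_{\Prism_R,\gamma}\cC_R.
\]
Reduce this modulo $p$ and $\varphi^k(d)=\gamma(d)$. The second formula of \eqref{graded formula} and \eqref{cone formula} then give
\begin{equation}\label{finite level}
\cC(\mathcal F)\otimes_A\Kos(A;p,\varphi^k(d))\simeq\lim_J\ \cE_\dR(U_J)\otimes_{R_J}\mathcal G(U_J),
\end{equation}
with $d$ on the left corresponding to $x$ on the right.

We claim that $\mathcal G(U)$ lies in degrees $[-3,N]$. The complex $\wedge^l\LL_{R/\Ab}[-l]$ has a finite filtration with graded pieces $\Gamma^{l-s}(R^r)\otimes\wedge^s(R^N)[-s]$, where $0\leq s\leq\min\{l,N\}$. By Fact \ref{facts}(ii), $\Prism_R\otimes_AM$ lies in degrees $[0,N]$ for every $A$-module $M$ that is killed by a power of $(p,I)$. The same then holds for $\Prism_R^{(1)}\otimes_AM$, so $\cC_R\otimes_AM$ lies in degrees $[-1,N]$. The Koszul complex has cohomology modules of this kind in degrees $[-2,0]$. This proves the claim.

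By Corollary \ref{local estimate}, $d^{h_0}$ kills $\cC_R/p$ as an $A$-complex. So $x^{h_0}$ kills the cohomology groups of $\mathcal G(U)$. Now view $J\mapsto\mathcal G(U_J)$ as a module over the diagram of ordinary rings $J\mapsto R_J[x]$, and use the termwise $t$-structure on such modules. By Lemma \ref{extensions}(ii), $x^{h_1}$ kills this module. Hence it kills the right side of \eqref{finite level}.

On the cohomology of $\cC(\mathcal F)/p$, the element $\varphi^k(d)$ acts as $d^{p^k}$, and $p^k>h_1$. So Lemma \ref{Nakayama} shows that $d^{h_1}$ kills this cohomology.

\emph{Step 3: return to $\cE$.}
By Step 2 and d\'evissage, $d^{mh_1}$ kills the cohomology of $\cC(\mathcal F)/p^m$. Iterating $\psi_\cE$ and $\phi_\cE$ gives maps $\cE\to\mathcal F\to\cE$ whose composite is multiplication by $(d\,\varphi(d)\cdots\varphi^{k-1}(d))^{b-a}$. Since $\cC$ is $\varphi_A$-semilinear, the cohomology of $\cC(\cE)/p^m$ is killed by $\lambda d^{mh_1}$, where
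\[
\lambda=\bigl(\varphi(d)\cdots\varphi^k(d)\bigr)^{b-a}.
\]
It is also killed by $p^m$.

Write $\varphi^j(d)=d^{p^j}-pc_j$, and put $e=(b-a)(p+\dots+p^k)\leq2(b-a)p^k$. Treating $d$ and the $c_j$ as variables, we have
\[
\lambda=d^e\prod_{j=1}^k\bigl(1-pc_jd^{-p^j}\bigr)^{b-a}.
\]
Modulo $p^m$, the inverse of the product is a polynomial of degree at most $m-1$ in the elements $pc_jd^{-p^j}$. Its denominator therefore divides $d^{(m-1)p^k}$. This shows that $d^{e+(m-1)p^k}\in(\lambda,p^m)$. The theorem follows, since
\[
mh_1+e+(m-1)p^k\leq2(m+b-a)p^k\leq2(m+b-a)ph_1=h/2.\qedhere
\]
\end{proof}

The modules $H^i$ are usually not finitely generated when $X$ is singular. A bound on the height nevertheless forces finiteness up to bounded torsion.

\begin{proposition}\label{finiteness}
Assume that $A$ is noetherian, $X$ is proper and $\cE$ is perfect. If the cokernel of $\phi_i$ is killed by a power of $I$, then so is $H^i[I^\infty]$, and $H^i_\tf$ is finitely generated.
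\end{proposition}

\begin{proof}
Put $H=I^a\otimes H^i$, and suppose that $I^hH\subset\mathrm{Im}(\phi_i)$. The map $\phi_i$ sends the image of $H^i(\Fil^{h+1}(\cE))$ into $I^{h+1}H$. Hence $I^hH/I^{h+1}H$ is a subquotient of $H^i(\Fil^0(\cE)/\Fil^{h+1}(\cE))$. By \eqref{graded formula}, the complex $\Fil^0(\cE)/\Fil^{h+1}(\cE)$ is a finite extension of shifted twists of the complexes $R\Gamma(X,\cE_\dR\otimes\wedge^s\LL_{X/\Ab})$. These have finitely generated cohomology, because $X$ is proper and the coefficients are perfect. Apply Lemma \ref{modules}(ii).
\end{proof}

\begin{theorem}\label{singular Verschiebung}
Assume that $p^v$ kills $\cT^1_{X/\Ab}$ and that $p^m$ kills $\cE$. Then every $H^i$ has a Verschiebung of exponent $b+c(m+b-a)p^v$, where $c=64p^3N(N+4)$. If $A$ is noetherian, $X$ is proper and $\cE$ is perfect, then $H^i[I^\infty]$ is killed by a power of $I$, and $H^i_\tf$ is finitely generated.
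\end{theorem}

\begin{proof}
Let $h$ be as in Theorem \ref{cone estimate}. The cohomology of $\cC(\cE)$ is killed by $p^m$, so it injects into that of $\cC(\cE)/p^m$. Thus $I^h$ kills the kernel and the cokernel of $H^i(\theta_0)$. Lemma \ref{modules}(i) gives an inverse of $H^i(\theta_0)$ up to $I^{2h}$. Composing it with $\psi_\cE$ gives a Verschiebung of exponent $b+2h$, as required. The last assertion follows from Proposition \ref{finiteness}.
\end{proof}

This completes the proof of Theorem \ref{main}. For the first corollary, we use Breuil--Kisin prisms and coherent crystals in the sense of \cite[\S 3.1]{GL23}.

\begin{corollary}\label{direct image}
Let $Y$ be a smooth formal $\cO_K$-scheme. Let $f\colon X\to Y$ be proper and syntomic with fibers of dimension at most $n$. Assume that $\Omega^1_{X/Y}$ is locally generated by $N\geq1$ elements, and that $p^v$ kills $\cT^1_{X/Y}$. Let $\cE$ be a perfect $F$-crystal on $X$ of height in $[a,b]$, which is killed by $p^m$ and has de Rham realization in degrees $\leq0$. Then the modules $H^i((X_{\Ab}/A)_\Prism,\cE)_\tf$, for Breuil--Kisin prisms $A$ of $Y$, define an $\mathcal I$-torsionfree coherent $F$-crystal on $Y$ of height in
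\[
[a+\max\{0,i-n\},\ b+c(m+b-a)p^v].
\]
\end{corollary}

\begin{proof}
Let $A$ be a Breuil--Kisin prism, and let $A\to A'$ be a completely flat map of prisms. It is flat, since $A$ is noetherian. By Theorem \ref{singular Verschiebung}, each uncompleted tensor product $H^i\otimes_AA'$ is an extension of a finitely presented $A'$-module by a module killed by a power of $(p,I)$. So it is derived complete. Hence the uncompleted complex $R\Gamma(\cE)\otimes_AA'$ is already complete, and it computes the cohomology over $A'$. Thus $H^i$ and $H^i_\tf$ commute with this base change.

This applies to the maps from Breuil--Kisin prisms to their finite coproducts in $Y_\Prism$ \cite[Proposition 3.7]{GL23}. So the finitely generated modules $H^i_\tf$ carry a descent datum and define a coherent crystal. The map $\varphi_A$ is finite flat \cite[Corollary 3.6]{GL23}. Moreover $H^i[I^\infty]$ is the $(p,I)$-power torsion submodule of $H^i$. It follows that $(H^{i,(1)})_\tf=\varphi_A^*H^i_\tf$. Theorem \ref{singular Verschiebung} shows that the Frobenius is an isogeny and gives the upper bound. Theorem \ref{Nygaard bounds}(i) gives the lower bound.
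\end{proof}

\begin{corollary}\label{etale}
Let $X$ be proper and syntomic over $\cO_K$ with smooth generic fiber, and let $n$, $N$ and $v$ be as above. Let $\mathfrak S=W[\![u]\!]$ be the Breuil--Kisin prism attached to a uniformizer $\pi$ of $K$, and let $\mathbf C$ be a completed algebraic closure of $K$. Then $\mathfrak M^i=H^i((X/\mathfrak S)_\Prism,\cO_\Prism/p^m)_\tf$ is finitely generated of height in $[\max\{0,i-n\},cmp^v]$. Moreover, via $u\mapsto[\pi^\flat]$, there is a Frobenius-equivariant isomorphism
\[
\mathfrak M^i\otimes_{\mathfrak S}W(\mathbf C^\flat)\cong H^i_{\mathrm{\acute et}}(X_{\mathbf C},\ZZ/p^m)\otimes_{\ZZ_p}W(\mathbf C^\flat),
\]
where the tensor products are not completed.
\end{corollary}

\begin{proof}
The first assertion is a case of Corollary \ref{direct image}. Let $A'=W(\cO_{\mathbf C}^\flat)$, which is flat over $\mathfrak S$. By the \'etale comparison theorem \cite[Theorem 9.1]{BS22}, which needs no smoothness, $R\Gamma_{\mathrm{\acute et}}(X_{\mathbf C},\ZZ/p^m)$ is the fiber of $\varphi-1$ on
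\[
R\Gamma((X_{\cO_{\mathbf C}}/A')_\Prism,\cO_\Prism/p^m)[1/I].
\]
By the previous proof, the $i$-th cohomology of this complex is $\mathfrak M^i\otimes_{\mathfrak S}W(\mathbf C^\flat)$. This is a $W(\mathbf C^\flat)$-module of finite length with bijective Frobenius. As $\mathbf C^\flat$ is algebraically closed, $\varphi-1$ is surjective on such a module, and the module is obtained from its $\varphi$-invariants by extension of scalars. The claim follows.
\end{proof}

\section{Optimality of the bound}\label{sec examples}

In this section $A=\ZZ_p[\![q-1]\!]$, and we use Notation \ref{q notation}. We prove Theorem \ref{intro optimal} by computing the cohomology of $X=\Spf(\Ab[y]/(y^s-z_0))$, for $s\geq1$ and $z_0\in\{0,1\}$.

The formal scheme $X$ is the fiber over $z_0$ of the flat map $\mathbb{A}^1\to\mathbb{A}^1$ given by $z=y^s$. Restrict the crystal $\cB$ of Proposition \ref{Poincare} from the $y$-line to $X$. By Fact \ref{facts}(i), and by Proposition \ref{Poincare} for the $z$-line, its cohomology is
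\begin{equation}\label{envelope}
P\coloneqq\Prism_X\otimes_{\Prism_{\Ab\langle y\rangle}}B_y\simeq A\otimes_{\Prism_{\Ab\langle z\rangle}}B_y\simeq\bigoplus_{0\leq i<s}y^iP_0,\qquad P_0\coloneqq A\langle z\rangle\{(z-z_0)/d\}.
\end{equation}
By Fact \ref{basis}, $P_0$ is topologically free over $A$ on the $e_k(z,z_0)$. The cohomology of $\cO_\Prism$ is the complex $\nabla\colon P\to P$.

\begin{construction}
On $\mathbb{G}_m\subset\mathbb{A}^1$, the element $y$ is a unit of $\cB$. So $\vartheta=y\nabla=(1-\sigma)/\mu$ is a surjective endomorphism of $\cB$ with kernel $\cO_\Prism$. For $b\geq0$, the crystal
\[
\cE_b\coloneqq\ker(\vartheta^{b+1}\colon\cB\to\cB)
\]
is therefore a vector bundle of rank $b+1$. The Frobenius of $\cB$ commutes with $\sigma$, so $\vartheta\varphi=d\,\varphi\vartheta$, and $\varphi$ preserves $\cE_b$.

On the covering prism $A\langle t^{\pm1}\rangle$, the crystal $\cE_b$ has a unique basis $\eta_0=1,\eta_1,\dots,\eta_b$ with $\vartheta\eta_k=\eta_{k-1}$ and $\rho(\eta_k)=0$ for $k\geq1$. By induction, $\varphi(\eta_k)-d^k\eta_k$ is killed by both $\vartheta$ and $\rho$, so it is zero. Thus $\cE_b$ is an $F$-crystal of height in $[0,b]$.
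\end{construction}

\begin{theorem}\label{lower bound}
Let $v,m\geq1$ and $b\geq0$, and put $H=H^0((\bmu_{p^v}/A)_\Prism,\cE_b/p^m)$. Then $H$ is $I$-torsionfree. If the image of its linearized Frobenius contains $I^hH$, then
\[
h+1\ \geq\ \max\{(b+1)p^v,\ m(p-1)p^{v-1}\}\ \geq\ \tfrac13(m+b+1)p^v.
\]
For $m=1$, the module $H$ is free over $A/p$ on elements $\epsilon_k$ with $0\leq k<(b+1)p^v$ and $\varphi(\epsilon_k)=d^k\epsilon_k$.
\end{theorem}

\begin{proof}
Take $s=p^v$ and $z_0=1$ in \eqref{envelope}. Then $H$ is the kernel of $(\sigma^{-1}-1)^{b+1}$ on $P/p^m$, with the Frobenius induced from $P$. In particular it is $I$-torsionfree.

Let $\tau$ be the automorphism of $P_0$ with $z\mapsto Qz$, and write $e_k=e_k(z,1)$. The product formula gives $(\tau-1)e_k=\mu z\,e_{k-1}$. So $\partial=(\tau-1)/\mu$ acts on $P_0$, and modulo $d$ it is the shift $e_k\mapsto e_{k-1}$. Hence $\partial$ maps the kernel of evaluation at $z=1$ bijectively onto $P_0$. Put $\epsilon_0=1$, and for $k\geq1$ let $\epsilon_k$ be the element of this kernel with $\partial\epsilon_k=\epsilon_{k-1}$. Since $\epsilon_k\equiv e_k$ modulo $d$, the $\epsilon_k$ form a topological basis of $P_0$. From $\partial\varphi=d\,\varphi\partial$ we get $\varphi(\epsilon_k)=d^k\epsilon_k$ by induction.

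On the summand $y^iP_0$, the operator $\sigma^{-1}$ acts as $Q^i\tau^s$. Modulo $p$ we have
\[
Q^i\tau^s-1=(Q^i-1)+Q^i\mu^s\partial^s.
\]
For $0<i<s$, the element $Q^i-1$ of $A/p$ is a unit times $\mu^{p^{1+v_p(i)}}$, which divides $\mu^s$. As $\partial^kF\to0$ for every $F\in P_0$, the displayed operator is $Q^i-1$ times an automorphism. So it is injective modulo $p$, and hence modulo $p^m$. Therefore
\[
H=\ker\bigl((\tau^s-1)^{b+1}\colon P_0/p^m\to P_0/p^m\bigr).
\]
For $m=1$ this is the kernel of $\partial^{s(b+1)}$, which proves the last assertion.

In general, let $\Lambda=(\ZZ/p^m)[\tau]/(\tau^s-1)^{b+1}$, and let $\kappa$ be the largest integer with $(\tau-1)^\kappa\neq0$ in $\Lambda$. Reducing modulo $p$ shows that $\kappa+1\geq(b+1)p^v$. Sending $\tau$ to $\zeta_{p^v}$ shows that $\kappa+1\geq m(p-1)p^{v-1}$. It remains to prove that $h\geq\kappa$.

Since $H$ is a $\Lambda$-module, it is killed by $\partial^{\kappa+1}$. So it lies in $\bigoplus_{k\leq\kappa}(A/p^m)\epsilon_k$. The ring $\Lambda$ is free over $\ZZ/p^m$, so there is a linear form $\ell\colon\Lambda\to\ZZ/p^m$ with $\ell_0\coloneqq\ell((\tau-1)^\kappa)\neq0$. Put
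\[
F=\sum_{k=0}^\kappa\ell\bigl((\tau-1)^k\bigr)\mu^{\kappa-k}\epsilon_k.
\]
For any polynomial $G$ over $\ZZ/p^m$, we have $G(\tau)F=\sum_{k\leq\kappa}\ell(G(\tau)(\tau-1)^k)\mu^{\kappa-k}\epsilon_k$. Hence $F\in H$, and its $\epsilon_\kappa$-coefficient is $\ell_0$. On the other hand, every element of $A\cdot\varphi(H)$ has $\epsilon_\kappa$-coefficient divisible by $d^\kappa$. So $d^\kappa$ divides $d^h\ell_0$ in $A/p^m$. If $h<\kappa$, then $\ell_0$ vanishes in $A/(p^m,d)=\ZZ_p[\zeta_p]/p^m$, which is false.
\end{proof}

\begin{remark}\label{products}
The formal scheme $\bmu_{p^v}^N$ also has $\cT^1$ killed by $p^v$. The cohomology of $\cO_\Prism/p$ on $\bmu_{p^v}$ is the sum of $H$ and a module of bounded torsion in degree one, by the computation above. By the K\"unneth formula over the discrete valuation ring $A/p$, the $I$-torsionfree quotient of $H^0$ for $\bmu_{p^v}^N$ is $H^{\otimes N}$. It has height $N(p^v-1)$. So the constant $c$ must grow at least linearly with $N$.
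\end{remark}

Finally, neither hypothesis of Theorem \ref{main}(ii) can be removed.

\begin{proposition}\label{necessity}
\begin{enumerate}[(i)]
\item For $v\geq1$, the Frobenius on $R\Gamma((\bmu_{p^v}/A)_\Prism,\cO_\Prism)$ is not an isomorphism after inverting $I$.
\item For $X=\Spf(\Ab[y]/y^{p+1})$, the Frobenius on $H^1((X/A)_\Prism,\cO_\Prism/p)$ is not surjective after inverting $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use that a derived $I$-complete module which is $I^\infty$-torsion is killed by a power of $I$ \cite{Bha19}.

(i) Otherwise the bounded complex $\cC(\cO_\Prism)$ would be killed by some $d^h$. Then $d^h$ would kill the cokernel of Frobenius on $H^0(\cO_\Prism/p^m)$ for every $m$. This contradicts Theorem \ref{lower bound} with $b=0$.

(ii) Take $s=p+1$ and $z_0=0$ in \eqref{envelope}. Then $P$ is topologically free on the elements $u_j=y^j/(\beta_1\cdots\beta_{\lfloor j/s\rfloor})$. We have $\nabla u_j\in Au_{j-1}$ for $j\geq1$, and $\nabla u_j=Q^{-j}\beta_ju_{j-1}$ if $s\nmid j$. Taking $j=p^l$, we see that $A/(p,\beta_{p^l})=\mathbb{F}_p[\![\mu]\!]/\mu^{p^{l+1}-1}$ is a direct summand of $H^1(\cO_\Prism/p)$ for every $l$. So this module has unbounded $I^\infty$-torsion. By Proposition \ref{finiteness}, no power of $I$ kills the cokernel of $\phi_1$. This cokernel is derived complete, so it is not $I^\infty$-torsion.
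\end{proof}

\end{document}
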